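\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rat}{\mathrm{rat}}
\newcommand{\dlog}{\overline{d}_{\log}}

\title{The Erd\H{o}s $B+B+t$ problem for polynomials in two variables}
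\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 05D10; Secondary: 11B30, 11N37, 37A44}

\begin{document}

\begin{abstract}
After proving that every set of positive density contains a shifted infinite sumset, Kra, Moreira, Richter, and Robertson asked whether the sum $b_1+b_2$ can be replaced by other polynomials. Ackelsberg showed that their nonlinear candidates fail. We determine all polynomials $P(x,y)$ such that every subset of $\N$ of positive density contains $\{P(b_1,b_2)+t : b_1,b_2\in B,\ b_1<b_2\}$ for some infinite $B\subseteq\N$ and $t\in\Z$.

For upper density and upper Banach density, only linear polynomials have this property. For natural and logarithmic density there is also a family of quadratic polynomials. In particular, every set of positive upper logarithmic density contains all of the products $b_1(b_2-b_1+1)$, where $b_1<b_2$ range over an infinite set.
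\end{abstract}

\maketitle


\section{Introduction}

Kra, Moreira, Richter, and Robertson \cite{kmrr_B+B} settled a conjecture of Erd\H{o}s by proving that every set $A\subseteq\N$ of positive upper Banach density contains $\{b_1+b_2+t : b_1,b_2\in B,\ b_1\ne b_2\}$ for an infinite set $B\subseteq\N$ and some $t\in\Z$.
Their survey \cite[Section 3.3]{kmrr_survey} asks what happens when $x+y$ is replaced by another polynomial.
Throughout the paper, $P\in\Q[x,y]$ is an integer-valued polynomial that depends on $y$. For $B\subseteq\N$, put
\[
P_<(B)=\{P(b_1,b_2) : b_1,b_2\in B,\ b_1<b_2\}.
\]
We say that $A\subseteq\N$ \emph{contains the pattern $P$} if $P_<(B)+t\subseteq A$ for some infinite $B\subseteq\N$ and some $t\in\Z$.
We write $d$, $\overline d$, and $d^*$ for natural, upper, and upper Banach density, and
\[
\dlog(A)=\limsup_{N\to\infty}\frac1{\log N}\sum_{n\in A,\ n\le N}\frac1n
\]
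for upper logarithmic density.

The linear case is due to Kousek \cite{kousek} for positive coefficients and to Hern\'andez in general.

\begin{theorem}[{the two-variable case of \cite[Theorem 1.2]{hernandez}}]\label{thm: linear}
Let $v\in\N$ and $\ell\in\Z$ with $\ell+v\ne0$. Every $A\subseteq\N$ with $d^*(A)>0$ contains the pattern $\ell x+vy$.
\end{theorem}

For nonlinear polynomials, the results in the integers have been negative.
Using a construction of Straus, Ackelsberg \cite{ackelsberg} found sets of density close to $1$ that avoid the pattern $Q(x)+y$ whenever $\deg Q\ge2$, and likewise for the configuration $b_1b_2+b_3$.
Li and Su \cite{ls} showed that among the polynomials $Q_1(x)+Q_2(y)$, only linear ones occur in all sets of positive upper Banach density.
Nonlinear patterns do occur if $\Z$ is replaced by $\Q$, where there are no congruence obstructions \cite{ackelsberg_Q}.

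In this paper we solve the problem in the integers for every polynomial in two variables. The answer includes what are, to our knowledge, the first nonlinear polynomials whose patterns occur in every set of positive natural density.

\subsection{Product configurations}

The simplest case of our main result needs no shift.

\begin{theorem}\label{thm: product}
If $A\subseteq\N$ and $\dlog(A)>0$, then there is an infinite set $B\subseteq\N$ such that
\[
\{b_1(b_2-b_1+1) : b_1,b_2\in B,\ b_1<b_2\}\subseteq A.
\]
\end{theorem}

This is the case $u=c=1$, $v=0$ of the following theorem.

\begin{theorem}\label{thm: main}
Let $P(x,y)=(ux+v)(y-x)+cx$, where $u\in\N$, $v,c\in\Z$, and $c\ne0$.
If $A\subseteq\N$ and $\dlog(A\cap c\Z)>0$, then $P_<(B)\subseteq A$ for some infinite set $B\subseteq\N$.
\end{theorem}

\begin{remark}\label{rem: sum-product}
Theorem \ref{thm: product} is a statement about sums and products. It says that the graph with an edge $\{x,x+y-1\}$ for each product $xy\in A$ with $y\ge2$ has an infinite clique.
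The closest earlier work concerns finite patterns of this type.
Moreira \cite{moreira} proved that $\{x,x+y,xy\}$ is partition regular, and Richter \cite{richter} proved that every set of positive upper logarithmic density contains $\{x+y-1,xy\}$; see also \cite{bm,gs,rt}.
Ku\'s \cite{kus} deduced from Richter's estimates that such a set contains $x_i+y_j-1$ and $x_iy_j$ for all $j<i$, for two increasing sequences $(x_i)$ and $(y_j)$.

In \cite{richter,kus}, the smaller factor is a product of boundedly many primes.
Our problem has only one sequence. Each new element of $B$ must first satisfy the conditions imposed by the earlier elements, and it then serves as the smaller factor for all later ones. We therefore have to work with a smaller factor that is a typical integer.
\end{remark}

\subsection{Classification of polynomials in two variables}

There are no other examples.

\begin{theorem}\label{thm: classification}
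The following are equivalent.
\begin{enumerate}[(i)]
\item Every $A\subseteq\N$ with $\dlog(A)>0$ contains the pattern $P$.
\item For some $\eps>0$, every $A\subseteq\N$ with natural density $d(A)>1-\eps$ contains the pattern $P$.
\item $P(x,y)=(ux+v)(y-x)+cx+c_0$ for integers $u,v,c,c_0$ such that $c\ne0$ and $ux+v>0$ for all large $x$.
\end{enumerate}
\end{theorem}

Thus $x(y-x+1)$ occurs in every set of positive natural density, while each of $xy$, $x(y-x)$, and $x^2(y-x)+x$ is avoided by sets of density arbitrarily close to $1$.

\subsection{Logarithmic density versus upper density}

Whether a translation-invariant family of finite configurations occurs in all dense sets does not depend on which of the four densities is used. For infinite polynomial patterns it does.

\begin{theorem}\label{thm: upper density}
The following are equivalent.
\begin{enumerate}[(i)]
\item Every $A\subseteq\N$ with $d^*(A)>0$ contains the pattern $P$.
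\item For some $\eps>0$, every $A\subseteq\N$ with $\overline d(A)>1-\eps$ contains the pattern $P$.
\item $P(x,y)=\ell x+vy+c_0$ for integers $\ell,v,c_0$ with $v>0$ and $\ell+v\ne0$.
\end{enumerate}
\end{theorem}

Sections \ref{sec: reduction}--\ref{sec: diagonal} prove Theorem \ref{thm: main}. The counterexamples needed for Theorems \ref{thm: classification} and \ref{thm: upper density} are given in Section \ref{sec: counterexamples}.


\section{Reduction to two propositions}\label{sec: reduction}

We will prove the following form of Theorem \ref{thm: main}.

\begin{theorem}\label{thm: core}
Let $c\in\Z\setminus\{0\}$, let $R\subseteq\Z$ be a residue class, and let $A\subseteq\N\cap cR$ with $\dlog(A)>0$.
There is an infinite set $B\subseteq\N\cap R$ such that $b_1(b_2-b_1+c)\in A$ whenever $b_1,b_2\in B$ and $b_1<b_2$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm: main}]
If $X=ux+v$ and $Y=uy+v$, then $X(Y-X+c)=uP(x,y)+cv$.
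Apply Theorem \ref{thm: core} to $R=u\Z+v$ and the set $\N\cap\big(u(A\cap c\Z)+cv\big)$, obtaining $B'\subseteq R$. Then take $B=\N\cap(B'-v)/u$.
\end{proof}

We choose the elements of $B$ one at a time, while keeping the set of admissible candidates large for a suitable measure. This is the strategy of \cite{kmrr_sums}.
The main task is to show that a large set of candidates contains two integers $x$ and $x+y-c$ with $xy\in A$.
Proposition \ref{prop: counting} reduces this to a question about densities in residue classes along short intervals, and Proposition \ref{prop: diagonal} answers that question.

\subsection{A measure adapted to both operations}

For $s>1$ and bounded $h:\N\to\mathbb C$, let
\[
\E^s_x\,h(x)=\frac1{\zeta(s)}\sum_{x\in\N}\frac{h(x)}{x^s}.
\]
For $k\in\N$ we have
\begin{equation}\label{eq: zeta}
\big|\E^s_x\,h(x+k)-\E^s_x\,h(x)\big|\le2\|h\|_\infty\frac{1+\log k}{\zeta(s)},
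\qquad
\E^s_x\,\one_{k\mid x}h(x)=k^{-s}\,\E^s_x\,h(kx).
\end{equation}
If $h\ge0$, partial summation gives
\begin{equation}\label{eq: cesaro}
\limsup_{s\to1}\E^s_x\,h(x)\le\limsup_{N\to\infty}\frac1N\sum_{x\le N}h(x).
\end{equation}

Fix $c$ and $A$ as in Theorem \ref{thm: core}. Taking $s=1+1/\log N$ for suitable $N$, we find a sequence of values $s\to1$ along which $\E^s_x\one_A(x)$ is bounded away from zero. We write $\lim_s$ for the limit along a fixed nonprincipal ultrafilter on this sequence.

Let $\Omega$ be the Stone--\v{C}ech compactification of $\Z$. We identify bounded functions and affine maps on $\Z$ with their continuous extensions to $\Omega$, and subsets of $\Z$ with their closures. The letters $\xi,\eta$ denote points of $\Omega$, while $x$ always denotes a positive integer.
Let $\mu$ be the Radon probability measure on $\Omega$ with $\int h\,d\mu=\lim_s\E^s_x\,h(x)$.
Then $\mu(\N)=1$, $\mu(A)>0$, and finite sets of integers are null.
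By \eqref{eq: zeta}, $\mu$ is invariant under the shift $Sf(\eta)=f(\eta+1)$, and
\begin{equation}\label{eq: dilation}
\int f(k\eta)\,d\mu(\eta)=k\int_{k\Z}f\,d\mu\qquad(k\in\N,\ f\in L^1(\mu)).
\end{equation}

Let $z:\Omega\to\Zh$ be the natural map to the profinite integers. It carries $\mu$ to Haar measure, and we use it to regard functions on $\Zh$ as functions on $\Omega$.
Let $\cP$ be the $\sigma$-algebra generated by $z$, let $\cI$ be the $\sigma$-algebra of shift-invariant sets, and put $\cH=L^2(\Omega,\cI,\mu)$.
The shift permutes the residue classes to each modulus transitively, so $\cP$ and $\cI$ are independent.

For $f\in L^2(\mu)$ and $M\in\N$, let $f_M$ be the projection of $f$ to the $S^M$-invariant functions. Then
\[
f_M=\sum_{r\bmod M}\one_{r+M\Z}\,F_M(r),\qquad\text{where }F_M(r)=\sum_{j=0}^{M-1}S^j(\one_{r+M\Z}f_M)\in\cH.
\]
As $M\to\infty$ through the factorials, $f_M$ converges to $f_\rat=\E(f\mid\cP\vee\cI)$, and $F_M$ converges to some $F\in L^2(\Zh;\cH)$. We call $F$ the \emph{profile} of $f$.
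By independence, $f_\rat\mapsto F$ is an order-preserving isometry of $L^2(\cP\vee\cI)$ onto $L^2(\Zh;\cH)$.

If $\psi$ is $S^M$-invariant, then $\widetilde\psi(\eta)=\one_{k\Z}(\eta)\psi(\eta/k)$ is $S^{kM}$-invariant. So \eqref{eq: dilation} shows that
\begin{equation}\label{eq: rat}
f_\rat=0\quad\Longrightarrow\quad\big(f(k\,\cdot)\big)_\rat=0.
\end{equation}
For $\phi\in\cH$, let $D_k\phi(\eta)=\phi(k\eta)$. By \eqref{eq: dilation} and independence, $D_k$ is an isometry of $\cH$. It is onto, since it sends $\sum_{j<k}S^j\widetilde\psi$ to $\psi$ for $\psi\in\cH$.
Thus $D$ extends to a unitary representation of $(\Q_{>0},\times)$.

For $\xi$ in the closure of $\N$, let $D_\xi\phi$ be the weak limit of $D_x\phi$ as $x\to\xi$.
Each $D_\xi$ is a contraction that preserves positivity, constants, and integrals.
The map $\xi\mapsto D_\xi\phi$ is weakly continuous and has separable range, so it is measurable.
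By approximation with periodic functions, $\xi\mapsto D_\xi F(\xi)$ belongs to $L^2(\mu;\cH)$ for every $F\in L^2(\Zh;\cH)$.

\subsection{The two propositions}

\begin{proposition}\label{prop: counting}
Let $f,g:\Omega\to[0,1]$ be Borel functions with profiles $F,G$, and let $U\subseteq\N$. If
\[
\int f(x\eta)\,g(\eta+x-c)\,d\mu(\eta)=0\quad\text{for every integer }x\in U,
\]
then $\int_U\langle D_\xi F(c\xi),G(\xi)\rangle\,d\mu(\xi)=0$.
\end{proposition}

\begin{proposition}\label{prop: diagonal}
Let $F\in L^2(\Zh;\cH)$ with $0\le F\le1$. There is a Borel function $\rho:\Omega\to[0,1]$ with the following properties.
\begin{enumerate}[(1)]
\item $\int\pi\rho\,d\mu=\int_{\Zh}\pi(z)\langle F(z),1\rangle\,dz$ for every periodic function $\pi$.
\item If $E\subseteq\Omega$ is a Borel set with $\int_E\rho\,d\mu>0$ and $G$ is the profile of $\one_E$, then
\[
\int_E\langle D_\xi F(\xi),G(\xi)\rangle\,d\mu(\xi)>0.
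\]
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm: core}]
Let $F$ be the profile of $f=\one_A$, and let $\rho$ be given by Proposition \ref{prop: diagonal} for the function $z\mapsto F(cz)$.
Call $U\subseteq\N$ \emph{large} if $\int_U\rho\,d\mu>0$.
The set $\N\cap R$ is large, because property (1) gives
\[
\int_R\rho\,d\mu=\int_{\Zh}\one_R(z)\langle F(cz),1\rangle\,dz=|c|\,\mu(A\cap cR)>0.
\]

Put $A_x=\{n\in\Z : x(n-x+c)\in A\}$. We claim that every large set $U$ contains an integer $x$ for which $U\cap A_x$ is large.
Suppose not, and let $E=U\cap\{\rho>0\}\subseteq\Omega$. For every integer $x\in U$,
\[
\int f(x\eta)\,\one_E(\eta+x-c)\,d\mu(\eta)=\mu(E\cap A_x)=0.
\]
Let $G$ be the profile of $\one_E$. By Proposition \ref{prop: counting}, the nonnegative function $\langle D_\xi F(c\xi),G(\xi)\rangle$ has integral zero over $U$, and hence over $E$. This contradicts property (2).

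Starting from $U_0=\N\cap R$, use the claim to choose $b_n\in U_{n-1}$ such that $U_n=U_{n-1}\cap A_{b_n}\cap(b_n,\infty)$ is large. Then $b_1<b_2<\cdots$, and $b_j\in A_{b_i}$ whenever $i<j$.
\end{proof}


\section{A sieve weight and the proof of Proposition \ref{prop: counting}}\label{sec: counting}

If $x$ and $y$ are typical integers, then $xy$ has twice the normal number of small prime factors, and a set of density close to $1$ may miss nearly all such products.
We correct for this by giving more weight to those $y$ with few small prime factors. For a prime $p$, define a function on $\Zh$ by
\[
\nu_p(z)=\frac{1-p^{1-s}\one_{p\mid z}}{1-p^{-s}}.
\]
These functions are independent and have mean $1$. The product of any collection of them converges pointwise, is at most $\zeta(s)$, and has mean $1$.
If $p^k$ exactly divides $z$, then by telescoping
\begin{equation}\label{eq: telescope}
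(1-p^{-s})\sum_{j=0}^kp^{j(1-s)}\nu_p(z/p^j)=1.
\end{equation}
In other words, if $x$ has the zeta distribution and $z$ independently has density $\prod_p\nu_p$, then $xz$ is Haar distributed.
Zeta weights have been used in divisibility problems since Davenport and Erd\H{o}s \cite{de}; see \cite{primitive} for recent probabilistic developments.

We modify this weight at finitely many primes. Let $M$ be a positive multiple of $c^2$, and let $\cQ$ be a nonempty finite set of primes congruent to $1$ modulo $M$. Put
\[
\nu=M\one_{c+M\Zh}\prod_{p\nmid M,\ p\notin\cQ}\nu_p.
\]
The weight $\nu$ depends on $s$, has mean $1$, and satisfies $\nu(pz)=\nu(z)$ for $p\in\cQ$.
For bounded Borel functions $f,g$ on $\Omega$, define
\[
\Lambda(f,g)=\lim_s\E^s_x\left|\int\nu(\eta)f(x\eta)g(\eta+x)\,d\mu(\eta)\right|.
\]

\subsection{Distribution of the product}

\begin{lemma}\label{lem: product}
Let $f:\Omega\to[0,1]$ be Borel, and let $L,\eps>0$. If $\sum_{p\in\cQ}1/p\le L$ and $\min\cQ$ is large enough in terms of $f,M,L,\eps$, then $\Lambda(f,1)\le|c|\int f\,d\mu+\eps$.
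\end{lemma}

\begin{proof}
By \eqref{eq: dilation}, $\Lambda(f,1)=\lim_s\int\varrho f\,d\mu$, where $\varrho(z)=\zeta(s)^{-1}\sum_{x\mid z}x^{1-s}\nu(z/x)$.
Since $\varrho$ is $\cP$-measurable, we may replace $f$ by $\E(f\mid\cP)$.
Bound $M\one_{c+M\Zh}$ by $M$, factor the sum over the primes, and apply \eqref{eq: telescope}. With $v_p$ the $p$-adic valuation, this gives
\[
\varrho(z)\le M\prod_{p\mid M\text{ or }p\in\cQ}(v_p(z)+1)
\]
almost everywhere. As $\int(v_p+1)^2\,dz=1+O(1/p)$, the norm $\|\varrho\|_2$ is bounded in terms of $M$ and $L$ alone.
We can therefore choose a multiple $M'$ of $M$, independent of $s$ and $\cQ$, such that $\|\varrho\|_2\|f-f_{M'}\|_2\le\eps$. The function $f_{M'}$ is periodic, since $f$ is $\cP$-measurable.

Suppose $\min\cQ>M'$. Let $x$ have the zeta distribution, and let $z$ independently have density $\nu$, so that $xz$ has density $\varrho$.
For $p\mid M$ we have $v_p(c)<v_p(M)$, so $v_p(z)=v_p(c)$. For any other prime $p\mid M'$, the probability that $p\mid z$ tends to $0$ as $s\to1$.
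Hence $\gcd(z,M')=|c|$ with probability tending to $1$.
Since $x$ becomes uniform modulo $M'$, the product $xz$ becomes uniform on $c\Z/M'\Z$. Thus $\lim_s\int\varrho f_{M'}\,d\mu\le|c|\int f\,d\mu$.
\end{proof}

\subsection{Removing the weight from linear averages}

For $w\ge\max(M,\max\cQ)$, let
\[
\pi_w(z)=M\one_{c+M\Zh}(z)\prod_{p\le w,\ p\nmid M,\ p\notin\cQ}\frac{\one_{p\nmid z}}{1-1/p}.
\]
This is a periodic function of mean $1$. It has a period $W$ whose prime factors are at most $w$ and lie outside $\cQ$.
The next lemma adapts the generalized von Neumann argument of Green and Tao \cite{gt}.

\begin{lemma}\label{lem: transference}
Let $a_1,a_2,b_1,b_2\in\N$, and let $g_1,g_2$ be Borel functions bounded by $1$. Then
\[
\lim_{w\to\infty}\lim_s\E^s_x\left|\int(\nu-\pi_w)(\eta)\,g_1(a_1x+b_1\eta)\,g_2(a_2x+b_2\eta)\,d\mu(\eta)\right|=0.
\]
\end{lemma}

\begin{proof}
Fix a large $w\ge a_1,a_2$, and put $\nu'=\prod_{p>w}\nu_p$. As $s\to1$, the remaining factor of $\nu$ tends uniformly to $\pi_w$. So it suffices to bound
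\[
\E^s_x\,\theta(x)\int\pi_w(\eta)(\nu'-1)(\eta)\,g_1(a_1x+b_1\eta)\,g_2(a_2x+b_2\eta)\,d\mu(\eta),
\]
where $|\theta|\le1$ and $\theta$ may depend on $s$. The integral is at most $2$ in absolute value.

Let $H=\lceil\zeta(s)^9\rceil$. For $k=(k_0,k_1,k_2)\in\{1,\dots,H\}^3$, substitute
\[
x\mapsto x+W(b_1k_1+b_2k_2),\qquad\eta\mapsto\eta+h(k),\qquad\text{where }h(k)=W(k_0-a_1k_1-a_2k_2),
\]
and average over $k$. By \eqref{eq: zeta}, the error tends to $0$ as $s\to1$.
After the substitution $\pi_w$ is unchanged, and the factors $\theta$, $g_1$, $g_2$ are independent of $k_0$, $k_1$, $k_2$, respectively.
Apply the Cauchy--Schwarz inequality once in each $k_i$, and then H\"older's inequality for the probability measure $\pi_w\,d\mu$.
Since $\pi_w$ is independent of the translates of $\nu'$, the eighth power of the absolute value of the average is at most
\begin{equation}\label{eq: box}
\E_{k^0,k^1}\int_{\Zh}\prod_{\omega\in\{0,1\}^3}(\nu'-1)(z+h_\omega)\,dz,
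\qquad h_\omega=h(k_0^{\omega_0},k_1^{\omega_1},k_2^{\omega_2}).
\end{equation}
Here $k^0,k^1$ are independent and uniform in $\{1,\dots,H\}^3$.

For $\Sigma\subseteq\{0,1\}^3$, let $\mathfrak S=\int\prod_{\omega\in\Sigma}\nu'(z+h_\omega)\,dz$. We show that $\lim_s\E_{k^0,k^1}\mathfrak S=1+O(1/w)$. On expanding the product, it follows that the limit of \eqref{eq: box} is $O(1/w)$, which proves the lemma.

The quantity $\mathfrak S$ is a product of local factors over the primes $p>w$. Each factor lies between $(1-|\Sigma|p^{-s})(1-p^{-s})^{-|\Sigma|}=1+O(p^{-2})$ and $(1-1/p)^{-8}$. It equals the first of these if the $h_\omega$ are distinct modulo $p$. In particular, $\mathfrak S\ge1-O(1/w)$.

Each of the $28$ differences $\ell=h_\omega-h_{\omega'}$ is a linear form in $(k^0,k^1)$ with a nonzero coefficient free of prime factors above $w$.
Hence $\ell=0$ with probability at most $1/H$, and if all prime factors of $m$ exceed $w$, then $m\mid\ell$ with probability at most $1/m+1/H$. Also $|\ell|\le C_wH$, with $C_w$ independent of $s$.
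The tuples for which some $\ell$ vanishes contribute $O(\zeta(s)^8/H)$, which tends to $0$.
By H\"older's inequality over the $28$ forms, there is an absolute constant $C$ such that the other tuples contribute at most
\[
e^{C/w}\max_\ell\E_{k^0,k^1}\one_{\ell\ne0}\prod_{p\mid\ell,\ p>w}\Big(1+\frac Cp\Big)
\le e^{C/w}\bigg(\prod_{p>w}\Big(1+\frac C{p^2}\Big)+\frac1H\prod_{p\le C_wH}\Big(1+\frac Cp\Big)\bigg).
\]
The inequality comes from expanding the product as a sum over squarefree divisors $m$ of $\ell$. The last term tends to $0$ as $s\to1$, and the required upper bound follows.
\end{proof}

Taking $a_1=b_1=1$ and $g_2=1$, and using $\lim_s\E^s_x\pi_w(\eta-x)=1$, we obtain
\begin{equation}\label{eq: sum}
\Lambda(1,|g|)=\|g\|_1
\end{equation}
for every bounded Borel function $g$.

\subsection{An orthogonality estimate}

The primes in $\cQ$ were left out of the sieve so that we can use the Daboussi--K\'atai argument \cite{katai}. Related arguments are applied to sums and products in \cite{richter,gs}.

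\begin{lemma}\label{lem: katai}
Let $g:\Omega\to[-1,1]$ be Borel with $g_\rat=0$, and let $L\ge1$. If $\sum_{p\in\cQ}1/p\ge L$ and $\min\cQ$ is large enough in terms of $g$ and $L$, then $\Lambda(f,g)\le3L^{-1/2}$ whenever $|f|\le1$.
\end{lemma}

\begin{proof}
Let $I(x)=\int\nu(\eta)f(x\eta)g(\eta+x)\,d\mu(\eta)$, so that $|I(x)|\le1$, and let $T=\sum_{p\in\cQ}1/p$.
As $s\to1$, the function $\sum_{p\in\cQ}\one_{p\mid x}$ has limiting mean $T$ and limiting variance at most $T$. By \eqref{eq: zeta},
\[
\Lambda(f,g)\le T^{-1/2}+\frac1T\lim_s\E^s_x\sum_{p\in\cQ}\frac{|I(px)|}p.
\]
By \eqref{eq: dilation} and the identity $\nu(p\eta)=\nu(\eta)$,
\[
\frac{I(px)}p=\int\nu(\eta)f(x\eta)\,\one_{p\Z}(\eta)\,g(px+\eta/p)\,d\mu(\eta).
\]
We multiply by unimodular coefficients, sum over $p$, and apply the Cauchy--Schwarz inequality for the measure $\nu\,d\mu$. Another use of \eqref{eq: dilation} gives
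\[
\bigg(\sum_{p\in\cQ}\frac{|I(px)|}p\bigg)^2\le T+\sum_{p\ne q\in\cQ}\frac1{pq}\left|\int\nu(\eta)\,g(px+q\eta)\,g(qx+p\eta)\,d\mu(\eta)\right|.
\]
For distinct $p,q\in\cQ$, put
\[
\Delta(g_1,g_2)=\lim_s\E^s_x\left|\int\pi_w(\eta)\,g_1(px+q\eta)\,g_2(qx+p\eta)\,d\mu(\eta)\right|.
\]
We will show that $\Delta(g,g)\le1/L$ for every $w$. Lemma \ref{lem: transference} then gives
\[
\Lambda(f,g)\le T^{-1/2}+(1/T+1/L)^{1/2}\le3L^{-1/2}.
\]

Since $p\nmid qW$, the number $px$ becomes uniform modulo $qW$. It follows from \eqref{eq: dilation} that
\[
\lim_s\E^s_x\int\pi_w(\eta)|g_1(px+q\eta)|^2\,d\mu(\eta)=\|g_1\|_2^2,
\]
and similarly with $p$ and $q$ interchanged. Thus $\Delta(g_1,g_2)\le\|g_1\|_2\|g_2\|_2$ for all $g_1,g_2\in L^2(\mu)$.

Suppose that $g_2$ has continuous spectral measure for $S$. Write $x=x_0+qWk$ and substitute $\eta\mapsto\eta-pWk$. The integral in $\Delta$ becomes
\[
\int\pi_w(\eta)\,g_1(px_0+q\eta)\,\big(S^{(q^2-p^2)Wk}g_2\big)(qx_0+p\eta)\,d\mu(\eta).
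\]
For fixed $x_0$, this is a fixed bounded linear functional applied to $S^{(q^2-p^2)Wk}g_2$. By Wiener's lemma, its absolute value has Ces\`aro mean zero in $k$. So $\Delta(g_1,g_2)=0$ by \eqref{eq: cesaro}. The same holds if $g_1$ has continuous spectral measure.

Consequently $\Delta(g,g)\le\Delta(g',g')+1/L$, where $g'$ is a sum of finitely many of the projections of $g$ to eigenspaces of $S$, chosen in terms of $g$ and $L$ only.
None of the eigenvalues involved is a root of unity, because $g_\rat=0$.
If $g_1,g_2$ have eigenvalues $\alpha_1,\alpha_2$, then the substitution $\eta\mapsto\eta+W$ multiplies the integral in $\Delta$ by $(\alpha_1^q\alpha_2^p)^W$.
So the integral vanishes unless $\alpha_1^q\alpha_2^p$ is a root of unity. For given $\alpha_1,\alpha_2$ that are not roots of unity, this happens for at most one ratio $p/q$.
Hence $\Delta(g',g')=0$ once $\min\cQ$ is large.
\end{proof}

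\begin{proof}[Proof of Proposition \ref{prop: counting}]
Let $0<\eps<1$. Choose a multiple $M$ of $c^2$ with $\|f_\rat-f_M\|_2\le\eps$ and $\|g_\rat-g_M\|_2\le\eps$.
By Dirichlet's theorem, we may choose $\cQ$ with $\eps^{-2}\le\sum_{p\in\cQ}1/p\le\eps^{-2}+1$ and $\min\cQ$ as large as we wish.
Take it large enough for Lemma \ref{lem: product} to apply to $|f_\rat-f_M|$ and for Lemma \ref{lem: katai} to apply to $S^{-c}(g-g_\rat)$.
Consider the bilinear form
\[
J(f_1,g_1)=\lim_s\E^s_x\,\one_U(x)\int\nu(\eta)f_1(x\eta)g_1(\eta+x-c)\,d\mu(\eta).
\]
By hypothesis, $J(f,g)=0$. Lemma \ref{lem: katai} and \eqref{eq: sum} give $|J(f,g-g_\rat)|\le3\eps$ and $|J(f,g_\rat-g_M)|\le\eps$.
The function $\nu(\eta)g_M(\eta+x-c)$ is $\cP\vee\cI$-measurable, so $J(f-f_\rat,g_M)=0$ by \eqref{eq: rat}.
Lemma \ref{lem: product} gives $|J(f_\rat-f_M,g_M)|\le(|c|+1)\eps$. Altogether, $|J(f_M,g_M)|\le(|c|+5)\eps$.

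On the support of $\nu$ we have $\eta\equiv c\pmod M$. There, $f_M(x\eta)$ agrees almost everywhere with $D_xF_M(cx)$, and $g_M(\eta+x-c)$ with $G_M(x)$. Since $\nu$ is independent of $\cI$,
\[
J(f_M,g_M)=\int_U\langle D_\xi F_M(c\xi),G_M(\xi)\rangle\,d\mu(\xi).
\]
This differs from the integral in the proposition by at most $(|c|^{1/2}+1)\eps$. Now let $\eps\to0$.
\end{proof}


\section{Dilations and the proof of Proposition \ref{prop: diagonal}}\label{sec: diagonal}

Informally, we want to set $\rho(\xi)=(D_\xi F(\xi))(\xi)$. This evaluates a function of two variables on the diagonal, which is a null set.
In \cite{kmrr_B+B}, the corresponding difficulty is handled with the Kronecker factor. We use a compact group built from multiplicative functions.

\subsection{Spectral decomposition}

Let $\cM$ be the dual group of $\Q_{>0}$, that is, the compact metrizable group of completely multiplicative functions $\chi:\N\to S^1$.
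Let $\cM_0$ be the Borel subgroup consisting of those $\chi$ with
\[
\sum_p\frac{|\chi(p)-\vartheta(p)|^2}p<\infty\quad\text{for some Dirichlet character }\vartheta.
\]
For bounded $h$, let $\delta_{s,M}(h)$ be the distance from $h$ to the $M$-periodic functions in the norm $(\E^s|\cdot|^2)^{1/2}$.
We will use the fact that every periodic function on $\N$ is a linear combination of functions
\begin{equation}\label{eq: periodic}
x\mapsto\one_{k\mid x}\,\vartheta(x/k),\qquad k\in\N,\ \vartheta\text{ a Dirichlet character}.
\end{equation}
This follows by splitting according to the greatest common divisor of $x$ and the period.

\begin{lemma}\label{lem: characters}
Let $\chi\in\cM$.
\begin{enumerate}[(1)]
\item If $\chi\notin\cM_0$, then $\E^s_x\,\chi(x)\pi(x)\to0$ as $s\to1$ for every periodic $\pi$.
\item If $\chi\in\cM_0$, then $\lim_{n\to\infty}\limsup_{s\to1}\delta_{s,n!}(\chi)=0$. In particular, $\chi\in L^2(\Omega,\cP,\mu)$.
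\end{enumerate}
\end{lemma}

\begin{proof}
If $\gamma$ is completely multiplicative and $|\gamma|\le1$, then $|\E^s_x\gamma(x)|=\prod_p(1-p^{-s})/|1-\gamma(p)p^{-s}|$. Each factor is at most $1$, and when $|\gamma(p)|=1$ it equals
\begin{equation}\label{eq: euler}
\left(1+\frac{p^{-s}|1-\gamma(p)|^2}{(1-p^{-s})^2}\right)^{-1/2}.
\end{equation}
For (1), we may take $\pi$ as in \eqref{eq: periodic}. The average is then $\chi(k)k^{-s}\E^s_x(\chi\vartheta)(x)$, which tends to $0$ by \eqref{eq: euler}.

For (2), take $\vartheta$ as in the definition of $\cM_0$, and let $w$ exceed its modulus. Write $\chi=\chi'\chi''$ in $\cM$, where $\chi'(p)=\chi(p)$ for $p\le w$ and $\chi'(p)=\vartheta(p)$ for $p>w$.
By \eqref{eq: euler}, $|\E^s_x\chi''(x)|\to1$ as $w\to\infty$, uniformly in $s$. So the variance of $\chi''$ is uniformly small when $w$ is large.
For every $j$, the function $\chi'$ agrees with a bounded periodic function outside $\bigcup_{p\le w}p^j\Z$, and the density of this set tends to $0$ as $j\to\infty$. This proves the first assertion.
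The second follows because $\lim_s\delta_{s,M}(h)$ is the distance in $L^2(\mu)$ from $h$ to the $M$-periodic functions.
\end{proof}

For a coset $C$ of $\cM_0$, let $\cH_C\subseteq\cH$ be the space of vectors whose spectral measure for $D$ is concentrated on $C$. These spaces are closed, $D$-invariant, and pairwise orthogonal, and $1\in\cH_{\cM_0}$.
Fix a representative $\chi_C\in C$ of each coset, with $\chi_{\cM_0}=1$.
The next lemma is a variant of the decompositions of multiplicative actions into pretentious and aperiodic parts in \cite{charamaras,frantzikinakis}.

\begin{lemma}\label{lem: structure}
For every $F\in L^2(\Zh;\cH)$ there are $F_C\in L^2(\Zh;\cH_C)$, only countably many of them nonzero, such that
\[
D_\xi F(\xi)=\sum_C\chi_C(\xi)F_C(\xi)\qquad\text{in }L^2(\mu;\cH).
\]
\end{lemma}

\begin{proof}
The sums on the right form a closed subspace of $L^2(\mu;\cH)$ that is stable under multiplication by periodic functions. The left side is a contractive linear function of $F$.
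We may therefore assume that $F$ is a constant $\phi\in\cH$, and that $\phi$ either is orthogonal to all $\cH_C$ or lies in one of them.
All the vectors $D_\xi\phi$ lie in the separable cyclic subspace generated by $\phi$. For $\psi$ in this subspace,
\[
\langle D_x\phi,\psi\rangle=\int_\cM\chi(x)\,d\sigma(\chi),
\]
where $\sigma$ is a complex measure that is absolutely continuous with respect to the spectral measure of $\phi$.

In the first case, every coset of $\cM_0$ is $|\sigma|$-null. By Lemma \ref{lem: characters}(1) and dominated convergence,
\[
\E^s_x|\langle D_x\phi,\psi\rangle|^2=\iint\E^s_x(\chi\overline{\chi'})(x)\,d\sigma(\chi)\,d\overline\sigma(\chi')\longrightarrow0\qquad(s\to1).
\]
Letting $\psi$ range over a countable dense set shows that $D_\xi\phi=0$ almost everywhere.

If $\phi\in\cH_C$, put $h(x)=\overline{\chi_C(x)}\langle D_x\phi,\psi\rangle$. Then $\delta_{s,M}(h)\le\int_C\delta_{s,M}(\chi\overline{\chi_C})\,d|\sigma|(\chi)$, and the integrand is at most $1$.
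Lemma \ref{lem: characters}(2), Fatou's lemma, and dominated convergence give $\lim_n\lim_s\delta_{s,n!}(h)=0$. Thus $h$ is $\cP$-measurable.
By separability, $\overline{\chi_C(\xi)}D_\xi\phi$ is a $\cP$-measurable function with values in $\cH_C$, and we take it as $F_C$.
\end{proof}

\subsection{Integrating along the diagonal}

We next show that only the coset $\cM_0$ contributes to the integral along the diagonal.
Cosets of order two need separate treatment. This is the same phenomenon that causes the product set $B\cdot B$ to fail in \cite[Theorem 1.4]{ackelsberg}.
Here we can deal with it through the following qualitative form of the complex Matom\"aki--Radziwi{\l}{\l} theorem \cite{mr}.

\begin{theorem}[{\cite[Theorem A.1]{mrt}}]\label{thm: mrt}
Let $\gamma$ be a multiplicative function with $|\gamma|\le1$ such that
\[
\min_{|t|\le X}\sum_{p\le X}\frac{1-\operatorname{Re}(\gamma(p)p^{-it})}p\longrightarrow\infty\qquad(X\to\infty).
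\]
Then $\displaystyle\lim_{H\to\infty}\limsup_{X\to\infty}\frac1X\sum_{x\le X}\Big|\frac1H\sum_{h=1}^H\gamma(x+h)\Big|^2=0$.
\end{theorem}

\begin{lemma}\label{lem: trace}
If $C\ne\cM_0$, $\psi\in\cH_C$, and $\pi$ is periodic, then $\int\chi_C\pi\psi\,d\mu=0$.
\end{lemma}

\begin{proof}
We may take $\pi$ as in \eqref{eq: periodic}. By \eqref{eq: dilation}, the integral is $k^{-1}\chi_C(k)\int\gamma\,D_k\psi\,d\mu$, where $\gamma=\chi_C\vartheta$.
Put $\phi=\E(\gamma\mid\cI)$. It suffices to show that $\int\phi\psi\,d\mu=0$ for all $\psi\in\cH_C$.

We first locate the spectrum of $\phi$, using a form of Elliott's inequality \cite{elliott}.
The functions $e_p=(p\one_{p\Z}-1)/\sqrt{p-1}$ are orthonormal and $\cP$-measurable, so the spaces $e_p\cH$ are pairwise orthogonal isometric copies of $\cH$.
By \eqref{eq: dilation} and complete multiplicativity, $\E(p\one_{p\Z}\gamma\mid\cI)=\gamma(p)D_p^{-1}\phi$.
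If $\sigma_\phi$ is the spectral measure of $\phi$, Bessel's inequality gives
\[
\int_\cM\sum_p\frac{|\gamma(p)-\chi(p)|^2}{p-1}\,d\sigma_\phi(\chi)=\sum_p\|\E(e_p\gamma\mid\cI)\|_2^2\le1.
\]
Hence $\phi\in\cH_C$. Since $D$ commutes with complex conjugation, $\overline\psi\in\cH_{C^{-1}}$. This finishes the proof unless $C=C^{-1}$.

Suppose $C=C^{-1}$. Then $\chi_C^2\in\cM_0$, and Dirichlet characters have finite order, so $\sum_p|1-\gamma(p)^j|^2/p<\infty$ for some $j\in\N$. On the other hand, $\sum_p|1-\gamma(p)|^2/p=\infty$ because $C\ne\cM_0$.
We claim that $\gamma$ satisfies the hypothesis of Theorem \ref{thm: mrt}.
If not, then for arbitrarily large $X$ there is $|t|\le X$ with $\sum_{p\le X}|\gamma(p)-p^{it}|^2/p=O(1)$.
The triangle inequality gives $\sum_{p\le X}|1-p^{ijt}|^2/p=O(1)$, and the Euler product then gives
\[
|\zeta(1+1/\log X+ijt)|\gg\log X.
\]
By the Vinogradov--Korobov estimate (see \cite[Chapter 8]{ik}), $|\zeta(\sigma+i\tau)|\ll|\tau|^{-1}+\log^{2/3}(|\tau|+2)$ for $\sigma\ge1$. So $|t|\ll1/\log X$, and therefore $\sum_{p\le X}|1-p^{it}|^2/p=O(1)$.
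This implies $\sum_{p\le X}|1-\gamma(p)|^2/p=O(1)$, a contradiction.

By the mean ergodic theorem, $\phi$ is the limit in $L^2(\mu)$ of $\frac1H\sum_{h=1}^HS^h\gamma$. Theorem \ref{thm: mrt} and \eqref{eq: cesaro} now show that $\phi=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: diagonal}]
Take $F_C$ from Lemma \ref{lem: structure}, and let $f_C\in L^2(\cP\vee\cI)$ be the function with profile $F_C$.
Let $\Gamma\le\cM$ be the countable group generated by the $\chi_C$ with $F_C\ne0$. Let $\widehat\Gamma$ be its compact dual, and let $K\le\widehat\Gamma$ be the annihilator of $\Gamma\cap\cM_0$, with Haar probability measure $dk$.
The group $K$ acts on $Y=\Zh\times\widehat\Gamma$ by translation in the second coordinate. Define
\[
y(\xi)=\big(z(\xi),(\chi(\xi))_{\chi\in\Gamma}\big)\in Y,
\]
and let $m$ be the image of $\mu$ under this map. We claim that
\begin{equation}\label{eq: change}
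(\eta,k)\mapsto(k\,y(\eta),\eta)\quad\text{carries }\mu\otimes dk\text{ to }m\otimes\mu|_\cI.
\end{equation}
Test both measures against the product of a periodic function $\pi$ on $\Zh$, a character $\chi\in\Gamma$ of $\widehat\Gamma$, and a bounded $\cI$-measurable function $\psi$. The two integrals are
\[
\int_Kk(\chi)\,dk\cdot\int\pi\chi\psi\,d\mu\qquad\text{and}\qquad\int\pi\chi\,d\mu\cdot\int\psi\,d\mu.
\]
If $\chi\notin\cM_0$, the first vanishes by duality and the second by Lemma \ref{lem: characters}(1).
If $\chi\in\cM_0$, they agree, because $\pi\chi$ is $\cP$-measurable and hence independent of $\psi$.
This proves \eqref{eq: change}. In particular, $m$ is $K$-invariant.

By Lemma \ref{lem: structure}, there is $\Psi\in L^2(m\otimes\mu|_\cI)$ with $\Psi(y(\xi),\cdot)=D_\xi F(\xi)$ for almost every $\xi$, and $0\le\Psi\le1$.
By \eqref{eq: change}, the function
\[
\Theta(\eta,k)=\Psi(k\,y(\eta),\eta)=\sum_Ck(\chi_C)\,\chi_C(\eta)f_C(\eta)
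\]
is well defined almost everywhere and takes values in $[0,1]$. The series converges in $L^2(\mu\otimes dk)$.
Let $V_1\supseteq V_2\supseteq\cdots$ be a base of open neighborhoods of the identity in $K$, and let $\rho_n(\eta)$ be the average of $\Theta(\eta,k)$ over $k\in V_n$.
After passing to a subsequence, $\rho_n$ converges weakly in $L^2(\mu)$ to a function $\rho$ with values in $[0,1]$.

Let $\pi$ be periodic. Each $f_C$ is a limit of sums of products of a periodic function and an element of $\cH_C$. So Lemma \ref{lem: trace} gives $\int\pi\rho_n\,d\mu=\int\pi f_{\cM_0}\,d\mu$ for every $n$.
Since $1$ is orthogonal to $\cH_C$ for $C\ne\cM_0$, we have
\[
\langle F_{\cM_0}(\xi),1\rangle=\langle D_\xi F(\xi),1\rangle=\langle F(\xi),1\rangle
\]
almost everywhere. Property (1) follows.

For (2), suppose that $\int_E\langle D_\xi F(\xi),G(\xi)\rangle\,d\mu(\xi)=0$.
Write $\E(\one_E\mid y)=\varphi\circ y$ with $\varphi:Y\to[0,1]$, and let $g=\E(\one_E\mid\cP\vee\cI)$. Both $\varphi\circ y$ and $g$ are positive almost everywhere on $E$.
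The integrand $\langle D_\xi F(\xi),G(\xi)\rangle$ is a function of $y(\xi)$. Regarding $G$ as a function on $Y$ through the first coordinate and using \eqref{eq: change}, we get
\[
0=\int_Y\varphi(y)\langle\Psi(y,\cdot),G(y)\rangle\,dm(y)=\iint\varphi(k\,y(\eta))\,\Theta(\eta,k)\,g(\eta)\,dk\,d\mu(\eta).
\]
Therefore $\varphi(k\,y(\eta))\Theta(\eta,k)=0$ almost everywhere on $E\times K$, and so
\[
\int_E(\varphi\circ y)\,\rho_n\,d\mu\le\sup_{k\in V_n}\int_Y|\varphi(y)-\varphi(ky)|\,dm(y).
\]
The right side tends to $0$, since $K$ acts continuously on $Y$ and preserves $m$.
Hence $\int_E(\varphi\circ y)\rho\,d\mu=0$, which forces $\int_E\rho\,d\mu=0$. This proves (2).
\end{proof}

The proofs of Theorems \ref{thm: product} and \ref{thm: main} are now complete.


\section{Counterexamples for the remaining polynomials}\label{sec: counterexamples}

We follow the method of Straus as developed in \cite{ackelsberg}. The next lemma is a version of \cite[Lemma 3.1]{ackelsberg} that produces a set with a natural density.

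\begin{lemma}\label{lem: removal}
Let $E_1,E_2,\ldots\subseteq\N$ be sets, each periodic or of density zero, with $\sum_nd(E_n)<\eps$. There is a set $A\subseteq\N$ with $d(A)>1-\eps$ such that $A\cap E_n$ is finite for every $n$.
\end{lemma}

\begin{proof}
The sets $E'_n=E_1\cup\dots\cup E_n$ have densities that increase to some $\delta<\eps$.
Choose $N_1<N_2<\cdots$ with $|E'_n\cap[1,N]|\le(\delta+1/n)N$ for all $N\ge N_n$, and let $E=\bigcup_n\big(E'_n\cap(N_n,\infty)\big)$.
If $N_n<N\le N_{n+1}$, then $E\cap[1,N]\subseteq E'_n$. Hence $\overline d(E)\le\delta$.
Since $E$ contains all but finitely many elements of each $E'_n$, we get $d(E)=\delta$. Take $A=\N\setminus E$.
\end{proof}

\subsection{Natural density}

\begin{proof}[Proof of Theorem \ref{thm: classification}]
Clearly (i) implies (ii).
Assume (iii), and let $\dlog(A)>0$. If $u=0$, apply Theorem \ref{thm: linear}, noting that $d^*(A)\ge\dlog(A)$.
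If $u>0$, choose $t$ such that $A\cap(c\Z+c_0+t)$ has positive upper logarithmic density, and apply Theorem \ref{thm: main} to $\N\cap(A-c_0-t)$. This proves (i).

Now assume (ii). By Lemma \ref{lem: removal}, there is no countable family of sets, each periodic or of density zero, whose densities sum to less than $\eps$ and such that every $P_<(B)+t\subseteq\N$ with $B$ infinite meets one of them in an infinite set.

If $P$ has degree at least $2$ in $y$, then the sets $P(b,\N)+t$ with $\deg P(b,\cdot)\ge2$ form such a family. Hence
\[
P(x,y)=a(x)(y-x)+q(x),
\]
where $q(x)=P(x,x)$ and $a(x)=P(x,x+1)-P(x,x)$ are integer-valued and $a\ne0$.
Since $\N$ contains the pattern $P$, we have $a(x)>0$ for all large $x$.

Suppose $\deg a\ge2$. Choose $n_t\in\N$, for $t\in\Z$, so large that $a$ is positive on $[n_t,\infty)$ and $\sum_t\sum_{b\ge n_t}1/a(b)<\eps$.
If $b\in B$ and $b\ge n_t$, then the progression $q(b)+t+a(b)\Z$ contains $P(b,b')+t$ for every $b'\in B$. These progressions form a forbidden family. So $\deg a\le1$.

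Suppose $\deg q\ne1$. Then $\inf_kd(q(\Z)+k\Z)=0$. This is trivial for constant $q$, and for $\deg q\ge2$ it is shown in the proof of \cite[Theorem 1.5]{ackelsberg}.
Choose moduli $k_t$ such that the densities of the periodic sets $E_t=q(\Z)+t+k_t\Z$ sum to less than $\eps$.
Every infinite $B$ has an infinite subset $B'$ in a single class modulo $k_t$, and then $P_<(B')+t$ is an infinite subset of $E_t$. This is again a forbidden family. So $\deg q=1$.

Integer-valued polynomials of degree at most $1$ have integer coefficients, and (iii) follows.
\end{proof}

\subsection{Upper density}

\begin{proof}[Proof of Theorem \ref{thm: upper density}]
Theorem \ref{thm: linear} shows that (iii) implies (i), and (i) clearly implies (ii).
Assume (ii). By Theorem \ref{thm: classification}, $P=(ux+v)(y-x)+cx+c_0$ with $c\ne0$ and $ux+v$ eventually positive. It remains to rule out $u>0$.

Let $L>\max(1,1/\eps)$ and $A=\N\cap\bigcup_n[2^{2^n},L\,2^{2^n}]$. Then $\overline d(A)=1-1/L>1-\eps$. Ratios of two elements of $A$ that both tend to infinity have no limit point in $(L,\infty)$.
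Suppose $u>0$ and $P_<(B)+t\subseteq A$ with $B$ infinite. Choose $b,b'\in B$ with $ub'+v>L(ub+v)>0$. As $y\to\infty$ in $B$,
\[
\frac{P(b',y)+t}{P(b,y)+t}\longrightarrow\frac{ub'+v}{ub+v}>L,
\]
a contradiction.
\end{proof}


\section{Concluding remarks}

In the $B+B+t$ theorem one may take $B\subseteq A$. This is not possible in Theorem \ref{thm: product}.
Following an example of Andreevski (see \cite[Proposition 1.3]{kus}), let $A$ be the set of $n$ for which $\log_2n$ lies in $[2/5,3/5]$ modulo $1$. This set has logarithmic density $1/5$.
If $b_1,b_2\in A$ and $b_2$ is much larger than $b_1$, then $\log_2\big(b_1(b_2-b_1+1)\big)$ is within $1/4$ of an integer, so the product is not in $A$.

Our results concern a single polynomial in two variables, and we have not obtained a classification in more variables.
A natural test case is
\[
x_1(x_2-x_1+1)(x_3-x_2+1)\cdots(x_k-x_{k-1}+1).
\]
When an initial segment of the variables is fixed and the others are set equal to $x$, this polynomial becomes linear in $x$. It therefore escapes the congruence obstruction of \cite{ackelsberg}.
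For $k\ge3$, however, each new element $x$ of $B$ would enter through several dilations, by the numbers $x-b+1$ with $b$ already chosen, and Lemma \ref{lem: katai} handles only one.
A positive answer to the following question would be a multiplicative counterpart of the density finite sums theorem \cite{kmrr_sums}.

\begin{question}
Let $k\ge3$, and let $A\subseteq\N$ with $\dlog(A)>0$. Is there an infinite set $B\subseteq\N$ such that
\[
b_1(b_2-b_1+1)\cdots(b_k-b_{k-1}+1)\in A
\]
for all $b_1<\dots<b_k$ in $B$?
\end{question}


\end{document}
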